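\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N_0}
\newcommand{\X}{\mathsf X}
\newcommand{\BM}{\mathsf B}
\newcommand{\LT}{\mathsf L}
\newcommand{\dd}{\mathsf d}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ber}{Ber}

\title[Exact asymptotics for open ASEP near a boundary]{Exact asymptotics for open ASEP stationary measures near a boundary}
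\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the stationary measure of open ASEP on $\{1,\dots,n\}$ with its half-line limit on the first $m$ sites. For all fixed rates and all $1\le m\le n$, we find the total variation distance up to a factor $1+o(1)$. Unless it vanishes identically, the distance decays exponentially in $n$ in the high density phase, even for $m=n$, and exponentially in $n-m$ in the low density phase. In the rest of the phase diagram it is of order $m/n$, and we identify its limit profile. The proofs use a recursion which splits off one Bernoulli site, and a hidden Markov chain for the half-line measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}
The open asymmetric simple exclusion process (ASEP) is a particle system on a segment, driven out of equilibrium by two reservoirs. Its stationary measure $\mu_n$ can be studied through the matrix product ansatz \cite{DEHP} and its connection with Askey--Wilson polynomials \cite{USW,BWes,WWY}. When the rates are fixed and the length $n$ grows, $\mu_n$ converges weakly to a stationary measure $\la$ of ASEP on the half-line \cite{Lig,Gro,SW}. Yang \cite{Yang} raised the problem of quantifying this convergence, which we put as follows.

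\begin{question}\label{question}
Let $\dd_{n,m}$ be the total variation distance between the marginals of $\mu_n$ and $\la$ on the first $m$ sites. How large is $\dd_{n,m}$, and for which sequences $m_n$ does $\dd_{n,m_n}$ tend to zero?
\end{question}

In the high and low density phases, under a nonresonance condition on the rates, the main theorems of \cite{Yang} bound $\dd_{n,m}$ by $\theta^n(\mathrm{Const}\cdot m)^{3m}$ with $\theta<1$. This allows $m_n$ of order $n/\log n$. The optimal growth rate and the maximal current phase were left open there. Schmid and Yang \cite{SY1,SY3} have since proved upper bounds of the form $e^{-\mathrm{const}\cdot(n-m)}$ in the low density phase, where $\la$ is a product measure.

In this paper we answer Question \ref{question} on the whole phase diagram. We give an asymptotic equivalent of $\dd_{n,m}$ for every choice of the rates and every relation between $m$ and $n$.

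\subsection{Model and results}
Fix $0\le q<1$, $\alpha,\beta>0$ and $\gamma,\delta\ge0$. A configuration is an element $\tau\in\{0,1\}^n$. Subject to the exclusion rule, particles jump right at rate $1$ and left at rate $q$. They are created and removed at site $1$ at rates $\alpha$ and $\gamma$, and at site $n$ at rates $\delta$ and $\beta$. As in \cite{BWes,Yang}, the boundary rates correspond bijectively to parameters $A,C\ge0$ and $B,D\in(-1,0]$ through
\begin{equation}\label{eq:rates}
\alpha=\frac{1-q}{(1+C)(1+D)},\quad \gamma=-CD\alpha,\quad \beta=\frac{1-q}{(1+A)(1+B)},\quad \delta=-AB\beta .
\end{equation}
The phase diagram consists of
\begin{itemize}
\item the high density phase $A>\max(C,1)$,
\item the low density phase $C>\max(A,1)$,
\item the maximal current phase together with its boundary, $\max(A,C)\le1$,
\item the coexistence line $A=C>1$.
\end{itemize}

Write $\mu_{n|m}$ and $\la_m$ for the marginals of $\mu_n$ and $\la$ on $\{1,\dots,m\}$. A formula for $\la_m$ is given in Lemma \ref{lem:limit}. For a signed measure $\xi$, let $\|\xi\|$ be half the total mass of $|\xi|$, so that
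\[
\dd_{n,m}=\|\mu_{n|m}-\la_m\|.
\]
This quantity is nondecreasing in $m$. We write $\ber_m(\rho)$ for the product Bernoulli measure of density $\rho$ on $m$ sites, and $\ber=\ber_1$. If $AC=1$, then $\mu_n=\ber_n(1/(1+C))$ and $\dd_{n,m}=0$, so this line is excluded from the theorems. The notation $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ lies between two positive constants. Constants may depend on $q,A,B,C,D$.

Set $\La(z)=2+z+z^{-1}$ and
\begin{equation}\label{eq:a}
\La=\La(\max(A,C,1)),\qquad
a=\begin{cases}3/2&\text{if }\max(A,C)<1,\\ 1/2&\text{if }\min(A,C)<\max(A,C)=1,\\ -1&\text{if }A=C>1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The partition function grows like $c\,n^{-a}\La^n$, with an explicit constant $c>0$ listed in Proposition \ref{prop:Z}. The errors are governed by a second open ASEP, whose quantities carry a prime:
\begin{align}
&\text{high density phase:}&&\text{parameters }(qA,B,C,D),&&\kappa=(AC-1)(1-AB)(1-AD)/A,\label{eq:primeR}\\
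&\text{low density phase:}&&\text{parameters }(A,B,qC,D),&&\kappa=(AC-1)(1-BC)(1-CD)/C.\label{eq:primeL}
\end{align}
In both phases we put
\[
\theta=\frac{\La'}{\La}\in(0,1),\qquad H=\frac{|\kappa|\,c'}{c\,\La}.
\]
Note that $H>0$ when $AC\ne1$.

\begin{theorem}\label{thm:HD}
Assume $A>\max(C,1)$ and $AC\neq1$. As $n\to\infty$, uniformly in $1\le m\le n$,
\[
\dd_{n,m}\sim\frac{H}{1-\theta}\,\|\la_m-\la'_m\|\;n^{-a'}\theta^{\,n}.
\]
The sequence $\|\la_m-\la'_m\|$ is positive and nondecreasing, and it tends to $1$.
\end{theorem}

In the low density phase let $\rho=1/(1+C)$ and $b=1/(1-CD)$, so that $b>\rho$. For a probability measure $\nu$ on $\{0,1\}^l$, $l\ge0$, define a signed measure on left-infinite sequences by
\begin{equation}\label{eq:Delta}
\Delta(\nu)=\ber_\infty(\rho)\otimes\big(\ber(b)\otimes\nu-\ber_{l+1}(\rho)\big).
\end{equation}
It has total mass zero and $\|\Delta(\nu)\|\le1$.

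\begin{theorem}\label{thm:LD}
Assume $C>\max(A,1)$ and $AC\ne1$. As $n-m\to\infty$, uniformly in $m\ge1$,
\[
\dd_{n,m}\sim HK_m\,(n-m)^{-a'}\theta^{\,n-m},\qquad K_m=\Big\|\sum_{l=0}^{m-1}\theta^l\Delta(\la'_l)\Big\|.
\]
The sequence $K_m$ converges, and $b-\rho\le K_m\le1/(1-\theta)$. For fixed $k\ge0$, the distance $\dd_{n,n-k}$ converges as $n\to\infty$ to the positive number \eqref{eq:fixedk}.
\end{theorem}

In the remaining cases the answer involves a function of $m/n$.

\begin{definition}\label{def:Phi}
On the coexistence line, set $\Phi(u)=u$. If $\max(A,C)\le1$ and $AC\ne1$, let $p=3$ for $C<1$ and $p=1$ for $C=1$, and consider two laws for a process $(R_t)_{0\le t\le1}$.
\begin{itemize}
\item Under $\PP$, it is the modulus of a $p$-dimensional Brownian motion started at $0$.
\item Under $\widehat\PP$, it is the modulus of a $p$-dimensional Brownian bridge from $0$ to $0$ if $A<1$, and a Brownian meander if $A=1$.
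\end{itemize}
Under both laws let $\BM$ be an independent standard Brownian motion, and put $Y=\BM+R-\LT$. Here $\LT=0$ if $p=3$. If $p=1$, then $\LT$ is the local time of $R$ at $0$, normalized so that $R-\LT$ is a Brownian motion under $\PP$. For $u\in[0,1]$, let $\Phi(u)$ be the total variation distance between the laws of $(Y_t)_{t\le u}$ under $\PP$ and $\widehat\PP$.
\end{definition}

Thus, inside the maximal current phase, $\Phi$ compares a Brownian motion plus a Bessel process with a Brownian motion plus an excursion.

\begin{theorem}\label{thm:MC}
Assume $AC\ne1$, and either $\max(A,C)\le1$ or $A=C>1$. As $m\to\infty$, uniformly in $n\ge m$,
\[
\dd_{n,m}\sim\Phi(m/n).
\]
The function $\Phi(u)/u$ extends to a positive continuous function on $[0,1]$. We have $\Phi(1)=1$ if $A\ne1$, and $\Phi(1)<1$ if $A=1$. For fixed $m$, the product $n\,\dd_{n,m}$ converges as $n\to\infty$ to the positive number \eqref{eq:fixedm}.
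\end{theorem}

Combining the three theorems with the monotonicity of $\dd_{n,m}$ in $m$ gives the optimal growth rates.

\begin{corollary}\label{cor}
Assume $AC\ne1$. For all sufficiently large $n$ and all $1\le m\le n$,
\[
\dd_{n,m}\asymp\begin{cases}n^{-a'}\theta^{\,n}&\text{in the high density phase},\\ (n-m+1)^{-a'}\theta^{\,n-m}&\text{in the low density phase},\\ m/n&\text{otherwise.}\end{cases}
\]
Hence $\dd_{n,m_n}\to0$ for every sequence $m_n\le n$ in the first case, exactly when $n-m_n\to\infty$ in the second, and exactly when $m_n/n\to0$ in the third.
\end{corollary}

\begin{remark}
The resonances $A/C\in q^{\mathbb Z}$ and the singular parameters $q^lABCD=1$ are included. Resonances can change the answer: if $qA=C>1$, then $a'=-1$ and $\dd_{n,m}\asymp n\theta^n$. For another example, take $q=\gamma=\delta=0$, $\beta<1/2<\alpha$ and $\alpha+\beta\ne1$. Then $\dd_{n,m}\asymp n^{-3/2}(4\beta(1-\beta))^n$ for all $m\le n$. The rates are fixed throughout, and we claim no uniformity as $q\to1$.
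\end{remark}

\subsection{Comparison with related results}
Nestoridi and Schmid \cite{NS} proved that $n-m_n\to\infty$ suffices for $\dd_{n,m_n}\to0$ in part of the low density phase, when $\gamma=\delta=0$. The exponential upper bounds of Schmid and Yang in that phase hold for $AC<1$ \cite{SY3}, and for $AC>1$ under Liggett's condition $B=D=-q$ \cite{SY1}. Theorem \ref{thm:LD} removes that condition and gives the exact exponent, polynomial correction and constant.

In the high density and maximal current phases, the approximations in \cite{NS,SY1,SY3} are by product measures or conditioned random walks, on intervals away from the left boundary. They do not estimate the distance to $\la$, which is not a product measure there when $AC\neq1$. To our knowledge, the bound of \cite{Yang} was the best available for this distance in the high density phase, and its order was not known in the maximal current phase. On the coexistence line, the profile $\Phi(u)=u$ reflects the uniform position of the shock, which is studied in detail under Liggett's condition in \cite{SY2}.

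Several ingredients come from earlier work. Our matrices are, up to diagonal conjugation, those of \cite{USW} with $A=B=0$. The recursion in Proposition \ref{prop:rec} is one step of the bidiagonal structure of Enaud and Derrida \cite{ED}, read as an identity between stationary measures; compare the shock measures of \cite{JM}. The excursion and the meander appear as fluctuation limits in \cite{DEL,BW19}. Markov chains like the one in Section \ref{sec:MC}, and their Bessel limits, were studied in \cite{BW23,BKW}. Weak convergence does not determine total variation distances, so we also prove that conditional expectations given the particle configuration converge.

\subsection{Outline of the paper}
Section \ref{sec:background} collects known facts and fixes a solution of the matrix product ansatz. Section \ref{sec:rec} derives the recursion. Theorems \ref{thm:HD} and \ref{thm:LD} are proved in Section \ref{sec:HDLD}, and Theorem \ref{thm:MC} in Section \ref{sec:MC}. Three technical results are deferred to the appendices: the asymptotics of the partition function (Appendix \ref{app:Z}), an estimate for Al-Salam--Chihara polynomials (Appendix \ref{app:ASC}), and the scaling limit of the hidden chain (Appendix \ref{app:filter}).

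\section{Proofs of the main theorems}

\subsection{Background}\label{sec:background}
We write $(z)_h=\prod_{j=0}^{h-1}(1-zq^j)$ and $(z_1,\dots,z_r)_h=\prod_i(z_i)_h$, with $0^0=1$. The parameters are called \emph{nonsingular} if $q^lABCD\ne1$ for all $l\in\NN$. Such parameters are dense.

The following facts are standard; see \cite[Section 2.1]{Yang}. The last one is the comparison lemma of \cite{CK}, since by \eqref{eq:rates} increasing $A$ lowers $\beta$ and raises $\delta$, and similarly for $C$.

\begin{lemma}\label{lem:standard}
The measure $\mu_n$ is continuous in $(A,B,C,D)$. The map $\tau_i\mapsto1-\tau_{n+1-i}$ sends $\mu_n^{(A,B,C,D)}$ to $\mu_n^{(C,D,A,B)}$. The measure $\mu_n$ is stochastically increasing in $A$ and decreasing in $C$.
\end{lemma}

We use the matrix product ansatz in the following form, in which all sums are finite. Write $\X=\X_0+\X_1$ and $\X_\tau=\X_{\tau_1}\cdots\X_{\tau_n}$.

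\begin{theorem}[\cite{DEHP}]\label{thm:DEHP}
Let $\X_0,\X_1$ be tridiagonal matrices indexed by $\NN$, let $W$ be a finitely supported row vector, and let $V$ be a column vector. Suppose that $\mathbf d=\X_1-1$ and $\mathbf e=\X_0-1$ satisfy
\begin{equation}\label{eq:DEHP}
\mathbf{de}-q\mathbf{ed}=1-q,\qquad W(\mathbf e+CD\mathbf d)=(C+D)W,\qquad(\mathbf d+AB\mathbf e)V=(A+B)V.
\end{equation}
Then $W\X_\tau V=Z_n\mu_n(\tau)$ for $\tau\in\{0,1\}^n$, where $Z_n=W\X^nV$.
\end{theorem}

Let $J_n=\alpha\mu_n(\tau_1=0)-\gamma\mu_n(\tau_1=1)$ be the stationary current. The second relation in \eqref{eq:DEHP} gives, for any solution,
\begin{equation}\label{eq:J}
J_nZ_n=(1-q)Z_{n-1}.
\end{equation}

From now on we take $Wf=f(0)$ and
\begin{equation}\label{eq:X}
\begin{split}
(\X_1f)(h)&=f(h)+f(h+1),\\
(\X_0f)(h)&=(1-q^h)f(h-1)+\big(1+(C+D)q^h\big)f(h)-CDq^hf(h+1).
\end{split}
\end{equation}
All entries of these matrices are nonnegative. We let $V(h)=(q^hABCD)_\infty v_h$, where $v_0=1$, $v_1=A+B-AB(C+D)$, and for $h\ge1$
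\[
v_{h+1}=\big(A+B-AB(C+D)q^h\big)v_h-AB(1-q^h)(1-ABCDq^{h-1})v_{h-1}.
\]
The relations \eqref{eq:DEHP} follow by substitution. With this normalization $Z_n$ is defined and continuous for all parameters, and $Z_0=(ABCD)_\infty$.

For nonsingular parameters $Z_0\neq0$, so \eqref{eq:J} shows that all $Z_n$ and $J_n$ are nonzero. Therefore the partition function of any other solution is a constant multiple of $Z_n$. Moreover, $Z_n$ is invariant under $(A,B)\leftrightarrow(C,D)$, because $Z_0$ and the currents are. By continuity, this symmetry holds for all parameters.

The last input is the Askey--Wilson formula for the partition function; see \cite[Theorem 1.1 and its proof]{WWY}, which extends \cite{USW,BWes}.

\begin{theorem}\label{thm:AW}
If $\max(A,C)\le1$ and $AC<1$, then
\begin{equation}\label{eq:AW}
Z_n=\int_0^\pi(2+2\cos\phi)^nw(\phi)\,d\phi,\qquad w(\phi)=\frac{N}{2\pi}\left|\frac{(e^{2i\phi})_\infty}{(Ae^{i\phi},Be^{i\phi},Ce^{i\phi},De^{i\phi})_\infty}\right|^2,
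\end{equation}
where $N=(q,AB,AC,AD,BC,BD,CD)_\infty$. If $C>\max(A,1)$, the parameters are nonsingular, and $A/C\notin\{q^l:l\in\NN\}$, then $Z_n$ is the $n$th moment of a finite signed measure. This measure has an atom at $\La(C)$ of mass
\begin{equation}\label{eq:atom}
\frac{(C^{-2},AB,AD,BD)_\infty}{(A/C,B/C,D/C)_\infty},
\end{equation}
and the rest of it is supported in a compact subset of $[0,\La(C))$.
\end{theorem}

\subsection{A recursion and the half-line limit}\label{sec:rec}

\begin{proposition}\label{prop:rec}
Let $n\ge1$. If $C>0$, then with primes and $\kappa$ as in \eqref{eq:primeL},
\begin{equation}\label{eq:recL}
Z_n\mu_n=\La(C)Z_{n-1}\,\ber\Big(\frac1{1+C}\Big)\otimes\mu_{n-1}+\kappa Z'_{n-1}\,\ber\Big(\frac1{1-CD}\Big)\otimes\mu'_{n-1}.
\end{equation}
If $A>0$, then with primes and $\kappa$ as in \eqref{eq:primeR},
\begin{equation}\label{eq:recR}
Z_n\mu_n=\La(A)Z_{n-1}\,\mu_{n-1}\otimes\ber\Big(\frac A{1+A}\Big)+\kappa Z'_{n-1}\,\mu'_{n-1}\otimes\ber\Big(\frac{-AB}{1-AB}\Big).
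\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume that the parameters are nonsingular. Let $\widetilde Wf=f(1)-f(0)/C$. Direct computation from \eqref{eq:X} gives
\begin{equation}\label{eq:Wtilde}
W\X_1=(1+C^{-1})W+\widetilde W,\qquad W\X_0=(1+C)W-CD\widetilde W,
\end{equation}
and also
\[
\widetilde W(\mathbf e+qCD\mathbf d)=(qC+D)\widetilde W,\qquad \widetilde WV=\frac{(AC-1)(1-BC)}{C}\,(qABCD)_\infty.
\]
So $(\widetilde W,\X_0,\X_1,V)$ solves \eqref{eq:DEHP} for the parameters $(A,B,qC,D)$. Its partition function is a constant multiple of $Z'_n$, and the constant is read off at $n=0$. Hence
\[
\widetilde W\X_\tau V=\frac{(AC-1)(1-BC)}{C}\,Z'_{n-1}\mu'_{n-1}(\tau),\qquad\tau\in\{0,1\}^{n-1}.
\]
Applying \eqref{eq:Wtilde} to the vector $\X_\tau V$ proves \eqref{eq:recL}. Particle-hole duality and the symmetry of $Z_n$ give \eqref{eq:recR}.
\end{proof}

In the setting of \eqref{eq:recR}, suppose that $Z_j\ne0$ for $j>i$. Put $\epsilon_j=\kappa Z'_{j-1}/Z_j$, which equals $1-\La(A)Z_{j-1}/Z_j$ by comparing total masses. Then $\mu_j$ is within $|\epsilon_j|$ of $\mu_{j-1}\otimes\ber(A/(1+A))$, and so
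\begin{equation}\label{eq:tail}
\Big\|\mu_n-\mu_i\otimes\ber_{n-i}\Big(\frac A{1+A}\Big)\Big\|\le\sum_{j=i+1}^n|\epsilon_j|.
\end{equation}

The next result is known for generic parameters \cite{USW,WWY}. We need it for all parameters, and prove it in Appendix \ref{app:Z}.

\begin{proposition}\label{prop:Z}
For all parameters, $Z_n\sim c\,n^{-a}\La^n$ with $c>0$. The constant $c$ is invariant under $(A,B)\leftrightarrow(C,D)$. It equals \eqref{eq:atom} if $C>\max(A,1)$, and otherwise, for $C\ge A$,
\[
c=\begin{cases}
4\pi^{-1/2}N\,(q)_\infty^2/(A,B,C,D)_\infty^2&\text{if }C<1,\\
2\pi^{-1/2}N/(A,B,D)^2_\infty&\text{if }A<C=1,\\
(BD)_\infty&\text{if }A=C=1,\\
\kappa c'/\La&\text{if }A=C>1,\text{ in the notation \eqref{eq:primeL}}.
\end{cases}
\]
If $a\ne0$, then in addition
\begin{equation}\label{eq:ratio}
\La Z_{n-1}/Z_n=1+a/n+o(1/n).
\end{equation}
\end{proposition}

Let $\psi_x$ be the solution of $\X\psi_x=x\psi_x$ with $\psi_x(0)=1$. Since $1-CDq^h\ne0$, the value $\psi_x(h)$ is a polynomial in $x$ of degree $h$. For $\tau\in\{0,1\}^m$ set
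\[
\la^x_m(\tau)=x^{-m}(\X_\tau\psi_x)(0).
\]
This is a polynomial in $1/x$ of degree at most $m$. For example,
\begin{equation}\label{eq:onesite}
\la^x_1(1)=\frac{1}{1-CD}\Big(1-\frac{(1+C)(1+D)}{x}\Big).
\end{equation}
Let $\mathcal L$ be the linear functional on polynomials with $\mathcal L[x^j]=Z_j$.

\begin{lemma}\label{lem:limit}
For $\tau\in\{0,1\}^m$ and $m\le n$,
\begin{equation}\label{eq:L}
Z_n\mu_{n|m}(\tau)=\sum_h\X_\tau(0,h)\,\mathcal L\big[x^{n-m}\psi_x(h)\big]=\mathcal L\big[x^n\la_m^x(\tau)\big].
\end{equation}
Consequently $\mu_{n|m}\to\la_m=\la_m^\La$ for all parameters. If $C\ge\max(A,1)$, then $\la_m=\ber_m(1/(1+C))$.
\end{lemma}

\begin{proof}
Substitute $\X$ for $x$ in the polynomial $\psi_x(h)$ and multiply on the left by $W$. The result is the $h$th unit row vector, because both sequences of row vectors obey the same three-term recurrence. Thus $(\X^{n-m}V)(h)=\mathcal L[x^{n-m}\psi_x(h)]$, which gives \eqref{eq:L}. The convergence follows from $Z_{n-j}/Z_n\to\La^{-j}$. Finally, $h\mapsto C^{-h}$ is an eigenvector of $\X_1$ and of $\X_0$, with eigenvalues $1+C^{-1}$ and $1+C$. So it equals $\psi_{\La(C)}$, and the last claim follows.
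\end{proof}

\subsection{Proof of Theorem \ref{thm:HD} and Theorem \ref{thm:LD}}\label{sec:HDLD}

\begin{proof}[Proof of Theorem \ref{thm:HD}]
We proceed in three steps.

\smallskip\noindent\textbf{Step 1. An exact formula.}
Take \eqref{eq:recR} at size $j+1$, restrict it to the first $m$ sites, divide by $\La^{j+1}$, and sum over $j\ge n$. Since $\La^{-j}Z_j\mu_{j|m}\to c\la_m$, we get
\[
c\la_m=\La^{-n}Z_n\mu_{n|m}+\kappa\sum_{j\ge n}\La^{-j-1}Z'_j\,\mu'_{j|m}.
\]
Subtract $\la_m$ times the same identity for total masses. For large $n$, the number $Z_n$ and all $Z'_j$ with $j\ge n$ are positive. Hence
\begin{equation}\label{eq:HDexact}
\dd_{n,m}=\Big(\frac{|\kappa|\La^n}{Z_n}\sum_{j\ge n}\La^{-j-1}Z'_j\Big)\,\|\la_m-\bar\mu_{n|m}\|,
\end{equation}
where $\bar\mu_{n|m}$ is the convex combination of the $\mu'_{j|m}$, $j\ge n$, with weights proportional to $\La^{-j}Z_j'$. The prefactor does not depend on $m$. By Proposition \ref{prop:Z} it is asymptotic to $Hn^{-a'}\theta^n/(1-\theta)$.

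\smallskip\noindent\textbf{Step 2. The measures $\la$ and $\la'$ are mutually singular.}
In the high density phase the $\epsilon_j$ are summable, by Proposition \ref{prop:Z}. Letting $n\to\infty$ and then $i\to\infty$ in \eqref{eq:tail} shows that $m^{-1}\sum_{i\le m}\tau_i\to A/(1+A)$ almost surely under $\la$.

Choose $\widetilde A$ with $\max(qA,C,1)<\widetilde A<A$. By Lemma \ref{lem:standard}, $\la'$ is stochastically dominated by the half-line limit for $(\widetilde A,B,C,D)$. So the upper density under $\la'$ is almost surely at most $\widetilde A/(1+\widetilde A)$. It follows that the nondecreasing sequence $t_m=\|\la_m-\la'_m\|$ tends to $1$. Also $t_1>0$, by \eqref{eq:onesite} and $\La\ne\La'$.

\smallskip\noindent\textbf{Step 3. Uniformity in $m$.}
Let $t_{n,m}=\|\la_m-\bar\mu_{n|m}\|$, which is nondecreasing in $m$. For fixed $r$ we have $t_{n,r}\to t_r$. For $r\le m\le n$, both $t_{n,m}$ and $t_m$ lie between $\min(t_{n,r},t_r)$ and $1$. Taking $r$ large, we find $\max_{m\le n}|t_{n,m}-t_m|\to0$. Since $t_m\ge t_1>0$, the theorem follows from \eqref{eq:HDexact}.
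\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LD}]
Put $k=n-m$. Apply \eqref{eq:recL} $m$ times and restrict to the first $m$ sites:
\[
Z_n\mu_{n|m}=\La^mZ_k\ber_m(\rho)+\kappa\sum_{l=0}^{m-1}\La^{m-1-l}Z'_{k+l}\,\ber_{m-1-l}(\rho)\otimes\ber(b)\otimes\mu'_{k+l|l}.
\]
Subtract $\la_m=\ber_m(\rho)$ times the total masses. Tensoring with a probability measure preserves the norm, so for large $n$
\begin{equation}\label{eq:LDexact}
\dd_{n,m}=\Big\|\sum_{l=0}^{m-1}s_l\,\Delta(\mu'_{k+l|l})\Big\|,\qquad s_l=\frac{\kappa\La^{m-1-l}Z'_{k+l}}{Z_n}.
\end{equation}
This identity is also valid on the coexistence line.

As $k\to\infty$, Proposition \ref{prop:Z} gives
\[
s_l=(1+o(1))\operatorname{sgn}(\kappa)H(k+l)^{-a'}\theta^{k+l}
\]
uniformly in $l$ and $m$. For fixed $l$ we have $\mu'_{k+l|l}\to\la'_l$. Since $(1+l/k)^{-a'}\le1+l$, dominated convergence yields
\[
\dd_{n,m}=(K_m+o(1))\,Hk^{-a'}\theta^k
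\]
uniformly in $m$.

Clearly $K_m$ converges and is at most $1/(1-\theta)$. For the lower bound, evaluate the signed measure defining $K_m$ on the event that the last site is occupied. The term $l=0$ contributes $b-\rho$. A term $l\ge1$ contributes $\theta^l(\la'(\tau_l=1)-\rho)$, which is nonnegative because $\la'$ dominates $\la$ by Lemma \ref{lem:standard}. Thus $K_m\ge b-\rho$.

For fixed $k$, dominated convergence in \eqref{eq:LDexact} gives
\begin{equation}\label{eq:fixedk}
\lim_{n\to\infty}\dd_{n,n-k}=\frac{|\kappa|}{c}\,\Big\|\sum_{l\ge0}\La^{-k-l-1}Z'_{k+l}\,\Delta(\mu'_{k+l|l})\Big\|.
\end{equation}
This limit is nonincreasing in $k$, and it is positive for large $k$ by the first part. Hence it is always positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:MC}}\label{sec:MC}
We first state two results for $C\le1$. Let $p$, $R$ and $Y$ be as in Definition \ref{def:Phi}; expectations involving $R$ and $Y$ are taken under $\PP$. Write $\psi=\psi_4$, $\chi_1(z)=\cos z$ and $\chi_3(z)=z^{-1}\sin z$. The following estimate is proved in Appendix \ref{app:ASC}.

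\begin{proposition}\label{prop:ASC}
If $C=1$, then $\psi\equiv1$. If $C<1$, then $\psi\ge1$ and $\psi(h)/h$ has a positive finite limit. In both cases, uniformly in $h\in\NN$ and $\phi\in[0,\pi]$,
\begin{equation}\label{eq:ASC}
r_\phi(h):=\frac{\psi_{2+2\cos\phi}(h)}{\psi(h)}=\chi_p(h\phi)+O\big(\phi^2(1+h)\big).
\end{equation}
\end{proposition}

Since $\X\psi=4\psi$, we can define a Markov chain $(\tau_i,h_i)_{i\ge1}$ by $h_0=0$ and
\begin{equation}\label{eq:chain}
\PP(\tau_i=\sigma,\ h_i=h'\mid h_{i-1}=h)=\frac{\X_\sigma(h,h')\,\psi(h')}{4\,\psi(h)}.
\end{equation}
Then $(\tau_1,\dots,\tau_m)$ has law $\la_m^4$. Put $\bar h_m=h_m/\sqrt{m/2}$. The next result is proved in Appendix \ref{app:filter}.

\begin{proposition}\label{prop:filter}
Assume $C\le1$.
\begin{enumerate}
\item As $m\to\infty$, $\bar h_m$ converges in law to $R_1$, and $\EE\bar h_m^2\to\EE R_1^2=p$.
\item If $f$ is continuous on $[0,\infty)$ and $f(y)=O(1+y^2)$, then
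\[
\lim_{m\to\infty}\EE\big|\EE[f(\bar h_m)\mid\tau_1,\dots,\tau_m]\big|=\EE\big|\EE[f(R_1)\mid (Y_t)_{t\le1}]\big|.
\]
\item If $C<1$ and $\ell=\lfloor(1-\eta)m\rfloor$, then $\limsup_m\|\la_m^4-\la_\ell^4\otimes\ber_{m-\ell}(1/2)\|$ tends to $0$ as $\eta\downarrow0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:MC}]
The hypotheses say exactly that $a\ne0$. We divide the proof into five steps, and write $k=n-m$.

\smallskip\noindent\textbf{Step 1. Fixed $m$.}
By \eqref{eq:ratio}, $Z_{n-j}/Z_n=\La^{-j}(1+ja/n+o(1/n))$ for fixed $j$. Inserting this into \eqref{eq:L} gives
\begin{equation}\label{eq:fixedm}
\lim_{n\to\infty}n\,\dd_{n,m}=|a|\,\La\,\big\|\partial_x\la^x_m|_{x=\La}\big\|.
\end{equation}
This is positive for $m=1$ by \eqref{eq:onesite}, and hence for all $m$ by monotonicity.

\smallskip\noindent\textbf{Step 2. The coexistence line.}
Let $A=C>1$ and $m\to\infty$, and use \eqref{eq:LDexact}. The primed system is in the high density phase and $\La'=\La$. Put $r=\lfloor m^{1/3}\rfloor$. Proposition \ref{prop:Z} gives $s_l=O(1/n)$ for all $l$, and $s_l=(1+o(1))/n$ uniformly for $l\ge2r$. Hence $\dd_{n,m}\le(1+o(1))m/n$.

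Let $\mathcal E$ be the event that more than half of the last $r$ sites are occupied. Apply \eqref{eq:tail} to the primed system with $i=r$. For $l\ge2r$, it shows that the last $r$ sites under $\mu'_{k+l|l}$ have a law within $o(1)$ of $\ber_r(A/(1+A))$. Since $\rho<1/2<A/(1+A)$, we get $\Delta(\mu'_{k+l|l})(\mathcal E)=1-o(1)$ uniformly in such $l$ and in $k$. This gives the matching lower bound.

\smallskip
In the remaining steps $\max(A,C)\le1$ and $AC<1$. By passing to subsequences, we may assume that $m\to\infty$ and $m/n\to u\in[0,1]$.

\smallskip\noindent\textbf{Step 3. The case $u<1$.}
By \eqref{eq:L}, \eqref{eq:AW} and \eqref{eq:chain},
\[
\frac{\mu_{n|m}(\tau)}{\la_m(\tau)}=\EE[g(h_m)\mid\tau_1,\dots,\tau_m],\qquad
g(h)=\frac{\int_0^\pi\cos^{2k}(\phi/2)\,r_\phi(h)\,w(\phi)\,d\phi}{\int_0^\pi\cos^{2n}(\phi/2)\,w(\phi)\,d\phi}.
\]
The weight $w$ is bounded, and $w(\phi)$ is asymptotic to a positive multiple of $\phi^{2a-1}$ as $\phi\to0$. Since $k\asymp n$, the estimate \eqref{eq:ASC} gives
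\[
\frac nm\big(g(h)-1\big)=\frac nm\,\frac{\int_0^\pi\cos^{2k}(\phi/2)\,[\chi_p(h\phi)-\cos^{2m}(\phi/2)]\,w(\phi)\,d\phi}{\int_0^\pi\cos^{2n}(\phi/2)\,w(\phi)\,d\phi}+O\Big(\frac{1+h}m\Big).
\]
Substitute $\phi=\omega\sqrt{2/n}$ and $h=y\sqrt{m/2}$. The square bracket multiplied by $n/m$ is $O(\omega^2(1+y^2))$. By dominated convergence, the right side is $O(1+y^2)$ and converges locally uniformly in $y$ to
\begin{equation}\label{eq:Gamma}
\Gamma_u(y)=\frac{\int_0^\infty e^{-(1-u)\omega^2/2}\,u^{-1}\big[\chi_p(y\omega\sqrt u)-e^{-u\omega^2/2}\big]\,\omega^{2a-1}\,d\omega}{\int_0^\infty e^{-\omega^2/2}\,\omega^{2a-1}\,d\omega}.
\end{equation}
At $u=0$ this is understood by continuity, and $\Gamma_0(y)=a(1-y^2/p)$. Proposition \ref{prop:filter}(1) shows that $\bar h_m^2$ is uniformly integrable. So part (2) of that proposition gives
\begin{equation}\label{eq:Psi}
\frac nm\,\dd_{n,m}\longrightarrow\Psi(u):=\frac12\,\EE\big|\EE[\Gamma_u(R_1)\mid(Y_t)_{t\le1}]\big|.
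\end{equation}
The function $\Psi$ is continuous on $[0,1)$ by dominated convergence.

\smallskip\noindent\textbf{Step 4. Identification of the profile.}
We have $2a=p$ if $A<1$, while $2a=1$ and $p=3$ if $A=1$. Evaluating the Gaussian integrals in \eqref{eq:Gamma} gives $1+u\Gamma_u(y)=G_u(y\sqrt u)$, where
\[
G_u(z)=(1-u)^{-p/2}e^{-z^2/(2(1-u))}\quad(A<1),\qquad G_u(z)=\frac1z\int_0^{z/\sqrt{1-u}}e^{-t^2/2}\,dt\quad(A=1).
\]
In both cases $G_u(R_u)$ is the density of $\widehat\PP$ with respect to $\PP$ up to time $u$. For $A<1$ this is the usual density of a bridge. For $A=1$ it follows from the Markov property and Imhof's relation $d\widehat\PP/d\PP=\sqrt{\pi/2}/R_1$ \cite{Imhof}. Brownian scaling now gives $\Phi(u)=u\Psi(u)$ for $0<u<1$.

To see that $\Psi(0)>0$, it suffices to show $\EE[(R_1^2-p)Y_1]\ne0$. For $p=3$ this expectation is $\operatorname{Cov}(R_1^2,R_1)>0$. For $p=1$, It\^o's formula gives $R_1^2-1=2\int_0^1R\,d(R-\LT)$, so the expectation is $2\int_0^1\EE R_t\,dt>0$.

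The function $\Phi$ is nondecreasing. It is continuous at $1$ by martingale convergence, since $Y$ has continuous paths. Thus $\Phi(u)/u$ is positive and continuous on $[0,1]$, and \eqref{eq:Psi} proves $\dd_{n,m}\sim\Phi(m/n)$ when $u<1$.

\smallskip\noindent\textbf{Step 5. The case $u=1$.}
Monotonicity in $m$ and the previous steps give $\liminf\dd_{n,m}\ge\Phi(1)$. We need the opposite bound.

If $A<1$, we show that $\Phi(1)=1$. Consider
\[
\Sigma_M=\frac1M\sum_{j=1}^Me^{j/2}\big(Y_1-Y_{1-e^{-j}}\big).
\]
Under $\PP$, the increments of $Y$ on $[1/2,1]$ have a law that is absolutely continuous with respect to that of $\sqrt2$ times a Brownian motion. The ergodic theorem for Brownian scaling gives $\Sigma_M\to0$ almost surely. Under $\widehat\PP$ we have
\[
Y_1-Y_{1-t}\le\BM_1-\BM_{1-t}-R_{1-t},
\]
and the law of $(R_{1-t})_{t\le1/2}$ is absolutely continuous with respect to the $\PP$-law of $(R_t)_{t\le1/2}$. The same ergodic theorem gives $\limsup\Sigma_M\le-\EE R_1<0$ almost surely. So the two laws of $Y$ are mutually singular.

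If $A=1$, then $\Phi(1)<1$ by Imhof's relation. Let $\ell=\lfloor(1-\eta)n\rfloor$ with $\eta<1/2$. By \eqref{eq:ratio} we have $\epsilon_j=O(1/j)$, so \eqref{eq:tail} gives $\|\mu_n-\mu_\ell\otimes\ber_{n-\ell}(1/2)\|=O(\eta)$ for large $n$. Taking marginals, $\|\mu_{n|\ell}-\mu_\ell\|=O(\eta)$ as well. Therefore
\[
\dd_{n,m}\le\dd_{n,n}\le\dd_{n,\ell}+O(\eta)+\|\la_\ell\otimes\ber_{n-\ell}(1/2)-\la_n\|.
\]
Let $n\to\infty$ and then $\eta\downarrow0$. Steps 3 and 4 and Proposition \ref{prop:filter}(3) give $\limsup\dd_{n,m}\le\Phi(1)$.
\end{proof}

\appendix

\section{Asymptotics of the partition function}\label{app:Z}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
First let $\max(A,C)\le1$ and $AC<1$. As $\phi\to0$,
\[
w(\phi)\sim\frac{2N(q)_\infty^2}{\pi(A,B,C,D)_\infty^2}\,\phi^2\quad(A,C<1),\qquad w(\phi)\to\frac{2N}{\pi(A,B,D)_\infty^2}\quad(A<C=1).
\]
Laplace's method in \eqref{eq:AW} gives the stated asymptotics. Applied to
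\[
4Z_{n-1}-Z_n=\int_0^\pi(2-2\cos\phi)(2+2\cos\phi)^{n-1}w(\phi)\,d\phi,
\]
it also gives \eqref{eq:ratio}. If $A=C=1$, then $\kappa=0$ in \eqref{eq:recL}, and $Z_n=4^n(BD)_\infty$.

For the other parameters we use induction on
\[
I=\#\{i\in\NN:Aq^i\ge1\}+\#\{i\in\NN:Cq^i\ge1\}.
\]
When $I\ge1$, we may assume by symmetry that $C\ge\max(A,1)$. Then $(A,B,qC,D)$ has a smaller value of $I$. Taking total masses in \eqref{eq:recL} and iterating gives
\begin{equation}\label{eq:Zsum}
\La(C)^{-n}Z_n=Z_0+\kappa\sum_{j=0}^{n-1}\La(C)^{-j-1}Z'_j.
\end{equation}

We record a locally uniform bound. For each parameter point, with its value of $\La$, and each $\eta>0$, there is a neighborhood on which $|Z_n|\le\mathrm{Const}\cdot(\La+\eta)^n$ for all $n$. For $I=0$ this follows from \eqref{eq:AW}, which gives $0\le Z_n\le4^nZ_0$. The induction step follows from \eqref{eq:Zsum}.

If $C>\max(A,1)$, then $\La'<\La$. By the bound just proved, the series in \eqref{eq:Zsum} converges locally uniformly in the parameters. Hence $c=\lim\La^{-n}Z_n$ exists and is continuous on the low density phase. By Theorem \ref{thm:AW} it equals \eqref{eq:atom} on a dense set. That expression is continuous and positive on the whole phase, so equality holds everywhere.

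If $A=C>1$, then $\kappa>0$, and the primed system is in the high density phase with $Z'_j\sim c'\La^j$. So \eqref{eq:Zsum} gives $Z_n\sim\kappa c'n\La^{n-1}$. Finally, $1-\La Z_{n-1}/Z_n=\kappa Z'_{n-1}/Z_n\sim1/n$, which is \eqref{eq:ratio}.
\end{proof}

\section{An estimate for Al-Salam--Chihara polynomials}\label{app:ASC}

\begin{proof}[Proof of Proposition \ref{prop:ASC}]
The equation $\X\psi=4\psi$ can be written as
\[
(1-CDq^h)\big(\psi(h+1)-\psi(h)\big)=(1-q^h)\big(\psi(h)-\psi(h-1)\big)+(1-C)(1-D)q^h\psi(h).
\]
So $\psi$ is nondecreasing when $C\le1$, and constant when $C=1$.

The polynomials $(CD)_h\psi_{2+2\cos\phi}(h)$ satisfy the Al-Salam--Chihara recurrence with parameters $C,D$. Their generating function is \cite[Section 14.8]{KLS}
\[
\sum_{h\ge0}\frac{(CD)_h}{(q)_h}\,\psi_{2+2\cos\phi}(h)\,t^h=\frac{(Ct,Dt)_\infty}{(te^{i\phi},te^{-i\phi})_\infty}.
\]
Factor the right side as $\big(\sum_jT_j(\phi)t^j\big)\big(\sum_lb_l(\phi)t^l\big)$, where the first factor is $(1-2t\cos\phi+t^2)^{-1}$ if $C<1$, and $(1-t)(1-2t\cos\phi+t^2)^{-1}$ if $C=1$. Respectively,
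\[
T_j(\phi)=\frac{\sin((j+1)\phi)}{\sin\phi},\qquad T_j(\phi)=\frac{\cos((j+\frac12)\phi)}{\cos(\phi/2)}.
\]
The second factor is analytic in $|t|<1/q$, smooth in $\cos\phi$, and positive at $\phi=0$, $t=1$. Cauchy's estimates give a number $\vartheta<1$ such that
\[
b_l(\phi)=O(\vartheta^l),\qquad b_l(\phi)-b_l(0)=O(\phi^2\vartheta^l),\qquad\sum_lb_l(0)>0.
\]
It follows that $\sum_{l\le h}b_l(0)T_{h-l}(0)$ is asymptotic to a positive multiple of $T_h(0)$. This proves the claim about $\psi(h)/h$. Since $\psi>0$, the same sum is $\asymp T_h(0)$ for all $h\ge0$. Moreover,
\begin{equation}\label{eq:conv}
r_\phi(h)=\frac{\sum_{l\le h}b_l(\phi)T_{h-l}(\phi)}{\sum_{l\le h}b_l(0)T_{h-l}(0)}.
\end{equation}

Let $\phi\le\pi/2$ and $0\le l\le h$. Using $|\chi_p|\le1$ and $|\chi_p'(z)|\le|z|$, the formulas for $T_j$ give
\[
\frac{T_{h-l}(\phi)}{T_{h-l}(0)}=\chi_p(h\phi)+O\big((1+l)(1+h)\phi^2\big).
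\]
Inserting this into \eqref{eq:conv} proves \eqref{eq:ASC} for $\phi\le\pi/2$. For $\phi\ge\pi/2$, the bound $|T_j(\phi)|\le(2j+1)T_j(0)$ gives $r_\phi(h)=O(1+h)$, which is enough.
\end{proof}

\section{Scaling limit of the hidden chain}\label{app:filter}
We prove Proposition \ref{prop:filter}. Throughout, $s=\sqrt{m/2}$ and $L=\lfloor m^{1/4}\rfloor$.

\begin{proof}[Proof of part (1)]
The eigenvector equation gives $\EE r_\phi(h_m)=\cos^{2m}(\phi/2)$. By \eqref{eq:ASC},
\[
\EE\chi_p(h_m\phi)=\cos^{2m}(\phi/2)+O\big(\phi^2(1+\EE h_m)\big).
\]
Comparing the terms of order $\phi^2$ as $\phi\to0$ gives $\EE h_m^2=pm/2+O(1+\EE h_m)$. Hence $\EE h_m^2=pm/2+O(\sqrt m)$. Taking $\phi=\omega/s$, we then find $\EE\chi_p(\omega\bar h_m)\to e^{-\omega^2/2}$.

The left side is the characteristic function, at a point of modulus $\omega$, of $\bar h_m$ times an independent uniform unit vector in $\mathbb R^p$. By L\'evy's continuity theorem, this random vector converges to a standard Gaussian vector. Its modulus therefore converges to $R_1$.
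\end{proof}

By part (1), $\bar h_m^2$ is uniformly integrable. So in part (2) it suffices to treat bounded Lipschitz functions, and we assume that $|f|\le1$ and that $f$ is $1$-Lipschitz.

\begin{proof}[Proof of part (2) for $C=1$]
Here $\psi\equiv1$. Let $\tau_i,\xi_i$ be independent fair bits. The chain \eqref{eq:chain} can be realized as
\[
h_i=h_{i-1}+\tau_i-\xi_i+\zeta_i.
\]
We take $\zeta_i=0$ unless $(\tau_i,\xi_i)=(0,1)$. In that case $\zeta_i$ equals $1$ or $2$ with probabilities $(1+D)q^{h_{i-1}}$ and $-Dq^{h_{i-1}}$, and equals $0$ otherwise.

Let $S_j=\sum_{i\le j}(\tau_i-\xi_i)$. Since $h_i$ and $\zeta_i$ are nonnegative, $h_m\ge S_m-\min_{j\le m}S_j$. With probability at least $1-mq^L$, we have $\zeta_i=0$ for all $i\le m$ with $h_{i-1}>L$. Considering the last time at which $h_i\le L$, we then get $h_m\le L+1+S_m-\min_{j\le m}S_j$.

Let $Y^m$ and $\widetilde Y^m$ be the linear interpolations on $[0,1]$ of the partial sums of $(2\tau_i-1)/s$ and $(2\xi_i-1)/s$. For a path $z$, put $\mathcal R(z)=z_1-\min z$. We have shown that
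\[
\EE[f(\bar h_m)\mid\tau_1,\dots,\tau_m]-F_m(Y^m)\to0\ \text{ in }L^1,\qquad F_m(z)=\EE f\big(\mathcal R\big((z-\widetilde Y^m)/2\big)\big).
\]
The functions $F_m$ are uniformly Lipschitz in the supremum norm. By Donsker's theorem they converge pointwise to $F(z)=\EE f(\mathcal R((z-\widetilde Y)/2))$, where $\widetilde Y$ is $\sqrt2$ times a Brownian motion. Hence $F_m(Y^m)$ converges in law to $F(Y)$.

Finally, we may take $\widetilde Y=\BM-(R-\LT)$, which is independent of $Y$. Skorokhod's lemma gives $R_1=\mathcal R((Y-\widetilde Y)/2)$. So $F(Y)=\EE[f(R_1)\mid Y]$, as required.
\end{proof}

\begin{proof}[Proof of parts (2) and (3) for $C<1$]
Fix $\ep\in(0,1)$ and let $\ell=\lfloor\ep m\rfloor$. We describe the chain after time $\ell$, and show that its position at time $\ell$ has little effect when $\ep$ is small.

\smallskip\noindent\textbf{Step 1. Comparison with a conditioned walk.}
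For an integer $y>L$, let $\QQ_y$ be the law of $(\tau_i,\xi_i)_{\ell<i\le m}$ whose density with respect to independent fair bits is
\begin{equation}\label{eq:Q}
\frac{h_m-L}{y-L}\,\one\{h_i>L\text{ for }\ell\le i\le m\},\qquad h_i=y+\sum_{j=\ell+1}^i(\tau_j-\xi_j).
\end{equation}
Optional stopping shows that $\QQ_y$ is a probability measure.

Along a path charged by $\QQ_y$, every matrix entry from \eqref{eq:X} is at least $1-q^L$. Given $h_\ell=y$, the chain \eqref{eq:chain} therefore follows this path $(\tau_i,h_i)_{\ell<i\le m}$ with probability at least
\[
4^{-(m-\ell)}(1-q^L)^m\,\psi(h_m)/\psi(y).
\]
By Proposition \ref{prop:ASC}, this is at least $1-o(1)$ times its $\QQ_y$-probability, uniformly in the path and in $y>m^{1/3}$. So the two laws are at total variation distance $o(1)$ for such $y$. By part (1), $h_\ell>m^{1/3}$ with probability tending to one.

Part (3) follows by taking $\ep=1-\eta$. Indeed, let $y\ge\eta^{1/4}s$. Under fair bits, Kolmogorov's inequality gives $\max_i|h_i-y|\le\eta^{3/8}s$ with probability at least $1-\eta^{1/4}-o(1)$. On this event the density \eqref{eq:Q} is at least $1-\eta^{1/8}-o(1)$. Thus $\QQ_y$ is within $\eta^{1/4}+\eta^{1/8}+o(1)$ of fair bits. By part (1), the probability of $h_\ell<\eta^{1/4}s$ vanishes as $m\to\infty$ and then $\eta\downarrow0$.

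\smallskip\noindent\textbf{Step 2. Dependence on the starting point.}
Let $F_m(y,\tau)$ be the $\QQ_y$-conditional expectation of $f(h_m/s)$ given $\tau_{\ell+1},\dots,\tau_m$. We claim that
\begin{equation}\label{eq:Lip}
|F_m(y,\tau)-F_m(y',\tau)|\le|y-y'|/s.
\end{equation}
The proof is a standard monotone coupling. Fix $\tau$, and define functions on $\mathbb Z$ by $U_m(h)=(h-L)_+$ and
\[
U_{i-1}(h)=\tfrac12\big[U_i(h+\tau_i)+U_i(h+\tau_i-1)\big]\one\{h>L\}.
\]
Each $U_i$ is positive exactly on $\{h>L\}$. It is log-concave, because convolution with a Bernoulli law and restriction to a half-line preserve log-concavity.

Under $\QQ_y$ and given $\tau$, the process $h_i$ is Markov, and $\xi_i=1$ has conditional probability
\[
\frac{U_i(h+\tau_i-1)}{U_i(h+\tau_i-1)+U_i(h+\tau_i)},\qquad h=h_{i-1}.
\]
By log-concavity this is nondecreasing in $h$. Run two copies from $y<y'$ with common uniform variables. At each step their gap stays the same or decreases by one, and it remains zero once it vanishes. This proves \eqref{eq:Lip}.

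If two joint laws of the conditioning variable and $h_m$ are at total variation distance $\eta$, then the two conditional expectations of $f(\bar h_m)$ differ by at most $4\eta$ in $L^1$. So Step 1 and the Markov property show that $\EE[f(\bar h_m)\mid h_\ell,\tau_1,\dots,\tau_m]$ is within $o(1)$ in $L^1$ of $F_m(h_\ell,\tau)\one\{h_\ell>m^{1/3}\}$. Let $y_m=\lceil\sqrt\ep\,s\rceil$. By \eqref{eq:Lip} and part (1),
\begin{equation}\label{eq:forget}
\EE\big|\EE[f(\bar h_m)\mid\tau_1,\dots,\tau_m]-F_m(y_m,\tau)\big|\le\frac{\EE|h_\ell-y_m|}{s}+o(1)\le3\sqrt\ep+o(1).
\end{equation}

\smallskip\noindent\textbf{Step 3. Passage to the limit.}
Let $z^m$ be the interpolated path of partial sums of $(2\tau_i-1)/s$, $\ell<i\le m$, parametrized linearly by $[\ep,1]$. Let $\widetilde z$ be $\sqrt2$ times a Brownian motion on $[\ep,1]$, started at $0$. For $y>0$ and a continuous path $z$ with $z_\ep=0$, define
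\[
F(y,z)=\frac{\EE\big[f(\varrho_1)\varrho_1\one\{\min\varrho>0\}\big]}{\EE\big[\varrho_1\one\{\min\varrho>0\}\big]},\qquad\varrho=y+\frac{z-\widetilde z}2 .
\]
The denominator is positive, since Wiener measure has full support. Also $\min\varrho\ne0$ almost surely. Indeed, $\varrho_\ep>0$, and for each rational $t>\ep$ the minimum over $[t,1]$ has a density, as one sees by conditioning on the increments of $\widetilde z$ after time $t$.

Apply Donsker's theorem to the bits $\xi_i$; the densities \eqref{eq:Q} are bounded in $L^2$. We obtain
\begin{equation}\label{eq:Fconv}
F_m(\widetilde y_m,\tau)\to F(y,z)\quad\text{whenever }\widetilde y_m/s\to y>0\text{ and }z^m\to z\text{ uniformly}.
\end{equation}
Every such $z$ is a uniform limit of lattice paths $z^m$. So \eqref{eq:Lip} implies that $F(\cdot,z)$ is $1$-Lipschitz.

Given $R_\ep=y$, the law of $(R_t)_{\ep\le t\le1}$ is that of a Brownian motion from $y$, reweighted by $R_1\one\{\min R>0\}/y$. Write $z^\infty=(Y_t-Y_\ep)_{\ep\le t\le1}$. This description has two consequences.

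First, Step 1, part (1) and Donsker's theorem for both families of bits show that $z^m$ converges in law to $z^\infty$. By \eqref{eq:Fconv} and the extended continuous mapping theorem,
\[
\EE|F_m(y_m,\tau)|\to\EE|F(\sqrt\ep,z^\infty)|.
\]

Second, $\EE[f(R_1)\mid R_\ep,Y]=F(R_\ep,z^\infty)$. The Lipschitz property then gives
\[
\EE\big|\EE[f(R_1)\mid Y]-F(\sqrt\ep,z^\infty)\big|\le\EE|R_\ep-\sqrt\ep|\le3\sqrt\ep.
\]
Together with \eqref{eq:forget}, these two displays show that every limit point of $\EE|\EE[f(\bar h_m)\mid\tau_1,\dots,\tau_m]|$ lies within $6\sqrt\ep$ of $\EE|\EE[f(R_1)\mid Y]|$. Letting $\ep\downarrow0$ proves part (2).
\end{proof}

\end{document}
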